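\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathbb{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\loglap}{L_{\Delta}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\bf\large The Logarithmic Laplacian and its Dirichlet Problem: Short Proofs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Chen and Weth which identifies the derivative of $(-\Delta)^s$ at $s=0$ with a singular integral operator $\loglap$ of symbol $2\log|\zeta|$. It consists of one factorization and one norm estimate. We then reprove their four theorems on the Dirichlet problem for $\loglap$. The same factorization reduces the small order asymptotics of the first eigenvalue and eigenfunction to a chain of three inequalities. Continuity and boundary decay of bounded weak solutions, with the optimal exponent $\frac12$, follow from an elementary comparison lemma and Gronwall's argument. No barrier construction and no interior regularity theory are needed.
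\end{abstract}

\section{Introduction and main results}

For $s\in(0,1)$, the fractional Laplacian on $\R^N$ is the nonlocal operator
$$
(-\Delta)^su(x)=c_{N,s}\,{\rm p.v.}\!\int_{\R^N}\frac{u(x)-u(x+z)}{|z|^{N+2s}}\,dz,
\qquad c_{N,s}=\frac{s\,4^s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)}.
$$
The constant is the standard one (see e.g.\ \cite{K}), characterized by
\begin{equation}\label{norm}
c_{N,s}\int_{\R^N}\frac{1-\cos(\zeta\cdot z)}{|z|^{N+2s}}\,dz=|\zeta|^{2s}.
\end{equation}
As $s\to0^+$, this operator tends to the identity. Chen and Weth \cite{CW} determined the next term of the expansion, the \emph{logarithmic Laplacian}, and built its Dirichlet theory. The aim of this paper is to simplify the proof of their representation theorem, and then the proofs of the four other theorems in the introduction of \cite{CW}. We use only \eqref{norm} and textbook analysis, and no result of \cite{CW}.

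With $\psi=\Gamma'/\Gamma$ and $\gamma=-\Gamma'(1)$, put
$$
c_N=\pi^{-N/2}\Gamma(\tfrac N2)=\frac{2}{|S^{N-1}|},\qquad \rho_N=2\log2+\psi(\tfrac N2)-\gamma .
$$

\begin{theorem}[{\cite[Theorem 1.1]{CW}}]\label{rep}
Let $\beta>0$ and $u\in C_c^\beta(\R^N)$. For every $x\in\R^N$,
\begin{equation}\label{formula}
\loglap u(x):=\frac{d}{ds}\Big|_{s=0}(-\Delta)^su(x)
=c_N\int_{\R^N}\frac{u(x)1_{B_1(x)}(y)-u(y)}{|x-y|^N}\,dy+\rho_Nu(x).
\end{equation}
In addition:
\begin{enumerate}
\item[(i)] if $1<p\le\infty$, then $\loglap u\in L^p(\R^N)$ and $\bigl\|\frac{(-\Delta)^su-u}{s}-\loglap u\bigr\|_{L^p(\R^N)}=O(s)$ as $s\to0^+$;
\item[(ii)] $\widehat{\loglap u}(\zeta)=2\log|\zeta|\,\widehat u(\zeta)$ for a.e.\ $\zeta\in\R^N$.
\end{enumerate}
\end{theorem}

In \cite{CW}, part (i) is stated without a rate. The proof there cuts the integral at a large radius $R$, treats $|x|<R/2$ and $|x|\ge R/2$ separately, and takes the limits $s\to0$ and $R\to\infty$ in turn. H.~Chen \cite{C} obtained expansions of all orders. He starts from an analogue of our identity \eqref{factor} for Riesz potentials, and passes to the limit by means of an $\varepsilon$-dependent decomposition into four regions. The integral formula has also been derived from the heat semigroup and Frullani's integral \cite{RC,APT}, and extended to the $p$-Laplacian \cite{DJS}. Our proof is closest to \cite{C}, but it has no auxiliary parameter: the single estimate \eqref{oneest} covers all $x$ and all $p$.

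We turn to the Dirichlet problem in a bounded open set $\Omega$. Let
$$
\kk(z)=c_N|z|^{-N}1_{\{|z|<1\}},\qquad \jj(z)=c_N|z|^{-N}1_{\{|z|\ge1\}},
$$
and define
\begin{align*}
\cE(u,\phi)&=\frac12\iint(u(x)-u(y))(\phi(x)-\phi(y))\,\kk(x-y)\,dx\,dy,\\
\cE_L(u,\phi)&=\cE(u,\phi)+\int(\rho_Nu-\jj*u)\,\phi\,dx .
\end{align*}
The space $\cH(\Omega)$ consists of the measurable functions $u$ which vanish outside $\Omega$ and satisfy $\cE(u,u)<\infty$. Such a function is a \emph{weak solution} of $\loglap u=f$ in $\Omega$ if $\cE_L(u,\phi)=\int_\Omega f\phi\,dx$ for all $\phi\in\cH(\Omega)$. Eigenfunctions are understood in this sense, with $f=\lambda u$.

\begin{theorem}[{\cite[Theorem 1.4]{CW}}]\label{spec}
Let $\Omega$ be a bounded domain. Then $L^2(\Omega)$ has an orthonormal basis of eigenfunctions $\xi_k\in\cH(\Omega)$ of $\loglap$, with eigenvalues $\lambda_1^L<\lambda_2^L\le\lambda_3^L\le\dots\to\infty$ given by
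$$
\lambda_k^L=\min\Bigl\{\cE_L(u,u):\ u\in\cH(\Omega),\ \|u\|_{L^2}=1,\ \int u\,\xi_i\,dx=0\text{ for }i<k\Bigr\}.
$$
The first eigenvalue is simple, and $\xi_1$ can be chosen with positive essential infimum on every compact subset of $\Omega$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CW}}]\label{asym}
Let $\Omega$ be a bounded Lipschitz domain. Let $\lambda_1^s$ be the first Dirichlet eigenvalue of $(-\Delta)^s$ in $\Omega$, with $L^2$-normalized eigenfunction $u_s\ge0$. Then
$$
\frac{\lambda_1^s-1}{s}\to\lambda_1^L\qquad\text{and}\qquad u_s\to\xi_1\ \text{ in }L^2(\Omega)\qquad\text{as }s\to0^+.
$$
\end{theorem}

The proof in \cite{CW} extracts convergent subsequences and passes to the limit in the eigenvalue equation; see \cite{FJW} for higher eigenvalues. We observe that the inequality used in \cite{CW} to bound $u_s$ already shows that $(u_s)$ is a minimizing family for $\lambda_1^L$. Both assertions follow at once.

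Next, let $\cV(\Omega)$ be the space of measurable functions $u$ on $\R^N$ with
$$
\int\frac{|u(x)|}{(1+|x|)^N}\,dx+\int_\Omega u^2\,dx+\int_\Omega\int_\Omega(u(x)-u(y))^2\,\kk(x-y)\,dx\,dy<\infty .
$$
The \emph{maximum principle} in $\Omega$ is the following statement: if $u\in\cV(\Omega)$, $u\ge0$ outside $\Omega$, and $\cE_L(u,\phi)\ge0$ for all nonnegative $\phi\in C_c^\infty(\Omega)$, then $u\ge0$ a.e.

\begin{theorem}[{\cite[Theorem 1.8]{CW}}]\label{mp}
In a bounded Lipschitz domain, the maximum principle is equivalent to $\lambda_1^L>0$.
\end{theorem}

The last theorem is the one where our method differs most from earlier work. We assume a \emph{uniform exterior sphere condition}: for some $R>0$, each point of $\partial\Omega$ lies on the boundary of an open ball of radius $R$ disjoint from $\Omega$.

\begin{theorem}[{\cite[Theorem 1.11]{CW}, in the sharp form of \cite{HLS}}]\label{reg}
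Let $\Omega$ be a bounded open set with a uniform exterior sphere condition, let $f\in L^\infty(\Omega)$, and let $u\in\cH(\Omega)\cap L^\infty(\R^N)$ be a weak solution of $\loglap u=f$ in $\Omega$. Then $u$ has a representative in $C(\R^N)$ which vanishes outside $\Omega$, and
$$
|u(x)-u(y)|\le C\bigl(\|f\|_{L^\infty}+\|u\|_{L^\infty}\bigr)\Bigl(\log\frac1{|x-y|}\Bigr)^{-1/2}\qquad\text{for }0<|x-y|<\frac1e,
$$
with $C=C(N,\Omega)$. In particular, $|u(x)|=O\bigl(\log^{-\tau}\frac1{\dist(x,\partial\Omega)}\bigr)$ near $\partial\Omega$ for every $\tau\in(0,\frac12]$.
\end{theorem}

Chen and Weth reach every $\tau<\frac12$. They use asymptotic estimates for a radial barrier, the maximum principle in small domains, and the interior regularity theory of Kassmann and Mimica \cite{KM}. Decay with $\tau=\frac12$, and its optimality, are due to Hern\'andez-Santamar\'ia, L\'opez R\'ios and Salda\~na \cite{HLS}, who use finer barriers and a Kelvin transform. Further boundary regularity has recently been obtained by Sen \cite{S}. We need none of these tools. We show directly that the supremum $m(t)$ of $|u|$ over a ball of radius $e^{-t}$ about a boundary point satisfies
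$$
2t\,m(t)\le C+\int_0^tm(\sigma)\,d\sigma ,
$$
and this forces $m(t)=O(t^{-1/2})$.

Section~\ref{s2} contains the whole proof of Theorem~\ref{rep}. Theorems~\ref{spec} and~\ref{asym} are proved in Section~\ref{s3}, Theorem~\ref{mp} in Section~\ref{s4}, and Theorem~\ref{reg} in Section~\ref{s5}. We write $B_r=B_r(0)$ and $\|\cdot\|_p$ for the norm of $L^p(\R^N)$. Integrals without a domain extend over the whole space, and the Fourier transform is unitary.

\section{The integral representation}\label{s2}

Write $c_{N,s}=s\,c_N\,a(s)$, so that
$$
a(s)=\frac{4^s\,\Gamma(\frac N2+s)}{\Gamma(\frac N2)\,\Gamma(1-s)}.
$$
This function is smooth near $0$. Logarithmic differentiation and polar coordinates give
\begin{equation}\label{const}
a(0)=1,\qquad a'(0)=\rho_N,\qquad c_{N,s}\int_{|z|\ge1}|z|^{-N-2s}\,dz=a(s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{rep}]
We may assume $\beta\le1$. For $0\le s<\beta/2$, put
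$$
T_su(x)=c_N\int_{|z|<1}\frac{u(x)-u(x+z)}{|z|^{N+2s}}\,dz-c_N\int_{|z|\ge1}\frac{u(x+z)}{|z|^{N+2s}}\,dz .
$$
The right-hand side of \eqref{formula} is $T_0u+\rho_Nu$. For $s>0$, \eqref{const} gives the factorization
\begin{equation}\label{factor}
(-\Delta)^su=a(s)\,(u+s\,T_su).
\end{equation}
Since $u\in C_c^\beta(\R^N)$, we have $\|u-u(\cdot+z)\|_p\le C\min\{|z|^\beta,1\}$ for $1\le p\le\infty$. Let $1<p\le\infty$. We apply Minkowski's inequality to the first integral in $T_s$ and Young's inequality to the second. This shows that $T_0u\in L^p(\R^N)$ and
\begin{equation}\label{oneest}
\|T_su-T_0u\|_p\le C\int_0^1(r^{-2s}-1)\,r^{\beta-1}\,dr
+c_N\|u\|_1\Bigl\|\frac{1-|z|^{-2s}}{|z|^N}\Bigr\|_{L^p(|z|\ge1)}=O(s).
\end{equation}
Indeed, the integral equals $\frac1{\beta-2s}-\frac1\beta$, and $0\le1-|z|^{-2s}\le2s\log|z|$ for $|z|\ge1$. For $p=\infty$ the bound holds at every point. Hence, both pointwise and in $L^p(\R^N)$,
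$$
\frac{(-\Delta)^su-u}{s}=\frac{a(s)-1}{s}\,u+a(s)\,T_su=\rho_Nu+T_0u+O(s).
$$
This proves \eqref{formula} and (i).

The bound on $\|u-u(\cdot+z)\|_1$ allows us to use Fubini's theorem, so by \eqref{norm} the difference quotient has Fourier transform $s^{-1}(|\zeta|^{2s}-1)\,\widehat u$. This converges pointwise to $2\log|\zeta|\,\widehat u$ for $\zeta\ne0$, and by (i) it converges in $L^2$ to $\widehat{\loglap u}$. Thus (ii) holds.
\end{proof}

\section{The Dirichlet problem and its eigenvalues}\label{s3}

Let $\cH(\R^N)=\{u\in L^2(\R^N):\cE(u,u)<\infty\}$. By Plancherel's theorem, this is a Hilbert space with squared norm
\begin{equation}\label{weight}
\|u\|_2^2+\cE(u,u)=\int(1+b)\,|\widehat u|^2\,d\zeta,\qquad b(\zeta)=\int(1-\cos(\zeta\cdot z))\,\kk(z)\,dz .
\end{equation}
For bounded $\Omega$, it contains $\cH(\Omega)$ as a closed subspace. Indeed, if $u\in\cH(\Omega)$, then $\|u(\cdot+z)-u\|_2<\infty$ for some $z\ne0$, and $\|u\|_2\le\|u(\cdot+nz)-u\|_2\le n\|u(\cdot+z)-u\|_2$ for an integer $n>|z|^{-1}\diam\Omega$.

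We shall cut the kernel at a radius $\delta\in(0,1)$. This is the $\delta$-decomposition used in \cite{FJW} to prove $L^\infty$-bounds. Put
$$
\kk_\delta=\kk\,1_{\{|z|\ge\delta\}},\qquad \mu_\delta=\int\kk_\delta\,dz=2\log\frac1\delta ,
$$
and define $\cE^\delta$ like $\cE$, with the kernel $\kk\,1_{B_\delta}$. Then
\begin{equation}\label{split}
\cE(u,\phi)=\cE^\delta(u,\phi)+\int(\mu_\delta u-\kk_\delta*u)\,\phi\,dx\qquad\text{for }u,\phi\in\cH(\R^N).
\end{equation}
A Lipschitz function $v$ with compact support belongs to $\cH(\R^N)$. Since $\int_{B_\delta}|z|\,\kk(z)\,dz=2\delta$, it satisfies
\begin{equation}\label{lip}
|\cE^\delta(v,\phi)|\le2\delta\Lip(v)\,\|\phi\|_1 .
\end{equation}

\begin{lemma}\label{comp}
Let $U$ be bounded and open, $\mu>0$ and $M\ge0$. Suppose that $w\in\cH(\R^N)$ satisfies $w\le M$ a.e.\ outside $U$ and
$$
\cE^\delta(w,\phi)+\mu\int w\phi\,dx\le\mu M\int\phi\,dx\qquad\text{for all nonnegative }\phi\in\cH(U).
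$$
Then $w\le M$ a.e.\ in $\R^N$.
\end{lemma}

\begin{proof}
Take $\phi=(w-M)^+\in\cH(U)$. It is a nondecreasing function of $w$, so $\cE^\delta(w,\phi)\ge0$. Hence $\mu\int\phi^2\,dx\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
We obtain compactness by the averaging argument of Jarohs and Weth \cite{JW}. Jensen's inequality gives
$$
\|u-\mu_\delta^{-1}\,\kk_\delta*u\|_2^2\le2\mu_\delta^{-1}\,\cE(u,u),
$$
and $u\mapsto1_\Omega\,(\kk_\delta*u)$ is a Hilbert--Schmidt operator on $L^2(\Omega)$. Letting $\delta\to0$, we see that the embedding $\cH(\Omega)\hookrightarrow L^2(\Omega)$ is a norm limit of compact operators. Moreover, $\cE_L-\cE$ is a bounded symmetric form on $L^2(\Omega)$. So $\cE_L$ is densely defined, closed and bounded below, with compactly embedded domain. The spectral theorem gives all assertions except simplicity and positivity.

For $w\in\cH(\Omega)$ we have
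$$
\cE_L(|w|,|w|)=\cE_L(w,w)-4c_N\iint\frac{w^+(x)\,w^-(y)}{|x-y|^N}\,dx\,dy .
$$
Hence no first eigenfunction changes sign. The functional $w\mapsto\int w\,dx$ is therefore injective on the first eigenspace, so $\lambda_1^L$ is simple. We choose $\xi_1\ge0$.

Take $\delta$ so small that $\mu:=\mu_\delta+\rho_N-\lambda_1^L>0$ and $|B_\delta|^{1/2}<\|\xi_1\|_1$. Since $\int_{B_\delta(x)}\xi_1\le|B_\delta|^{1/2}$ for all $x$, \eqref{split} gives, for $0\le\phi\in\cH(\Omega)$,
$$
\cE^\delta(\xi_1,\phi)+\mu\int\xi_1\phi\,dx=\int\bigl((\kk_\delta+\jj)*\xi_1\bigr)\phi\,dx
\ge c_N\frac{\|\xi_1\|_1-|B_\delta|^{1/2}}{(\diam\Omega)^N}\int\phi\,dx .
$$
Given $\chi\in C_c^\infty(\Omega)$, it follows from \eqref{lip} that Lemma~\ref{comp} applies to $\varepsilon\chi-\xi_1$ with $M=0$ for small $\varepsilon>0$. Thus $\xi_1\ge\varepsilon\chi$, which is the claimed positivity.
\end{proof}

The next lemma is proved by the classical method of inward translation; see \cite{FSV} for fractional Sobolev spaces.

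\begin{lemma}\label{dense}
Let $\Omega$ be a bounded Lipschitz domain. Every nonnegative $u\in\cH(\Omega)$ is the limit in $\cH(\Omega)$ of nonnegative functions $\phi_n\in C_c^\infty(\Omega)$. If $u$ is bounded, these can be chosen uniformly bounded.
\end{lemma}

\begin{proof}
Near each boundary point, $\Omega$ is the region above a graph. So there are finitely many nonnegative $\chi_i\in C_c^\infty(\R^N)$ with $\sum\chi_i=1$ on $\overline\Omega$, and vectors $e_i$, such that $(\overline\Omega\cap\supp\chi_i)+te_i\subset\Omega$ for small $t>0$. We have $\chi_iu\in\cH(\R^N)$, because
$$
|(\chi_iu)(x)-(\chi_iu)(y)|\le C|u(x)-u(y)|+C|u(y)|\,|x-y| .
$$
Translate $\chi_iu$ by $te_i$, mollify at a scale small enough to keep the support in $\Omega$, and sum over $i$. By \eqref{weight} and dominated convergence, translations and mollifications converge strongly to the identity in $\cH(\R^N)$. They also preserve nonnegativity and do not increase the supremum norm.
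\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
The function $u_s$ minimizes
$$
\cE_s(u,u)=\frac{c_{N,s}}2\iint\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dx\,dy
$$
among the functions $u\in H^s(\R^N)$ which vanish outside $\Omega$ and have $\|u\|_2=1$. The minimum is $\lambda_1^s$. For such $u$, we expand the square where $|x-y|\ge1$ and use \eqref{const}. This gives the counterpart $\cE_s(u,u)=a(s)\bigl(1+sQ_s(u)\bigr)$ of \eqref{factor}, where
$$
Q_s(u)=\frac{c_N}2\iint_{|x-y|<1}\frac{(u(x)-u(y))^2}{|x-y|^{N+2s}}\,dx\,dy-c_N\iint_{|x-y|\ge1}\frac{u(x)u(y)}{|x-y|^{N+2s}}\,dx\,dy .
$$
Thus $u_s$ also minimizes $Q_s$. For $u\ge0$, both terms of $Q_s(u)$, taken with their signs, are nondecreasing in $s$, and $\rho_N+Q_0(u)=\cE_L(u,u)$. Hence $u_s\in\cH(\Omega)$, and for every $\phi\in C_c^\infty(\Omega)$ with $\|\phi\|_2=1$,
$$
\lambda_1^L\le\cE_L(u_s,u_s)\le\rho_N+Q_s(u_s)\le\rho_N+Q_s(\phi).
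$$
As $s\to0^+$, the last term tends to $\cE_L(\phi,\phi)$ by dominated convergence. By Lemma~\ref{dense}, applied to $\xi_1$, this value can be made arbitrarily close to $\lambda_1^L$. So both middle terms tend to $\lambda_1^L$, and
$$
\frac{\lambda_1^s-1}{s}=\frac{a(s)-1}{s}+a(s)\,Q_s(u_s)\to\lambda_1^L .
$$
Finally, let $\alpha_s=\int u_s\xi_1\,dx\in[0,1]$. Then $\cE_L(u_s,u_s)\ge\lambda_1^L+(\lambda_2^L-\lambda_1^L)(1-\alpha_s^2)$. Therefore $\alpha_s\to1$, and $\|u_s-\xi_1\|_2^2=2-2\alpha_s\to0$.
\end{proof}

\section{The maximum principle}\label{s4}

As in \cite{CW}, the idea is to test with $u^-$ after truncating it. Lemma~\ref{dense} is the only approximation result required.

\begin{proof}[Proof of Theorem~\ref{mp}]
If $\lambda_1^L\le0$, then $-\xi_1$ violates the maximum principle. Now let $\lambda_1^L>0$, and let $u$ satisfy the hypotheses of the principle. Put $\kappa(x)=\int_{\R^N\setminus\Omega}\kk(x-y)\,dy$. Then $0\le\kappa(x)\le2\log^+\frac1{\dist(x,\partial\Omega)}$ in $\Omega$. As $\Omega$ is Lipschitz, the $r$-neighbourhood of $\partial\Omega$ has measure $O(r)$, and so $\kappa\in L^2(\Omega)$.

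Let $\mathcal B$ be the form obtained from $\cE_L$ by restricting all integration variables, including that of the convolution, to $\Omega$. For nonnegative $\phi\in C_c^\infty(\Omega)$,
$$
\mathcal B(u,\phi)+\int_\Omega\kappa u\phi\,dx=\cE_L(u,\phi)+c_N\int_\Omega\int_{\R^N\setminus\Omega}\frac{\phi(x)u(y)}{|x-y|^N}\,dy\,dx\ge0 .
$$
The function $w_n=\min\{u^-,n\}$ belongs to $\cH(\Omega)$, because $|w_n(x)-w_n(y)|\le|u(x)-u(y)|$ and $\kappa\in L^1(\Omega)$. Since $\kappa u\in L^1(\Omega)$, Lemma~\ref{dense} and dominated convergence show that the left-hand side is also nonnegative for $\phi=w_n$. That is, $\int_\Omega\kappa\,u^-w_n\,dx\le\mathcal B(u,w_n)$. Let $n\to\infty$, using monotone convergence on the left and dominated convergence on the right. We obtain
$$
\int_\Omega\kappa\,(u^-)^2\,dx\le\mathcal B(u,u^-)=-\mathcal B(u^-,u^-)-c_N\int_\Omega\int_\Omega\frac{u^+(x)\,u^-(y)}{|x-y|^N}\,dx\,dy\le-\mathcal B(u^-,u^-).
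$$
Hence $u^-\in\cH(\Omega)$ and
$$
\lambda_1^L\|u^-\|_2^2\le\cE_L(u^-,u^-)=\mathcal B(u^-,u^-)+\int_\Omega\kappa\,(u^-)^2\,dx\le0,
$$
so that $u^-=0$.
\end{proof}

\section{Continuity and boundary decay}\label{s5}

This section uses only \eqref{split}, \eqref{lip} and Lemma~\ref{comp}. The idea is to compare $u$ with the average $\mu_\delta^{-1}\,\kk_\delta*|u|$. Two ingredients have precedents: total variation bounds for the kernel appear in \cite{JKW}, and an interior estimate resembling \eqref{mean} is obtained by a touching argument in \cite[Section 3]{S}. Comparing a solution with its translates, as in Step~3, is a classical device.

\begin{proof}[Proof of Theorem~\ref{reg}]
We may assume $\|f\|_{L^\infty}+\|u\|_{L^\infty}\le1$. Constants $C$ depend only on $N$ and $\Omega$. Let $t\ge1$, $\delta=e^{-t}$ and $\mu=\mu_\delta=2t$. The function $g=f+\jj*u-\rho_Nu$ satisfies $|g|\le C$ in $\Omega$, and by \eqref{split} the equation reads
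\begin{equation}\label{eq}
\cE^\delta(u,\phi)+\mu\int u\phi\,dx=\int_\Omega(g+\kk_\delta*u)\,\phi\,dx\qquad\text{for }\phi\in\cH(\Omega).
\end{equation}
Counting the jumps at $|z|=\delta$ and $|z|=1$, the distributional gradient of $\kk_\delta$ has total mass
$$
\frac2\delta+2+2N\int_\delta^1\frac{dr}{r^2}\le\frac{2(N+1)}\delta .
$$
Hence the compactly supported functions $\kk_\delta*u$ and $v:=\kk_\delta*|u|$ satisfy
\begin{equation}\label{lipv}
\Lip(\kk_\delta*u)\le C/\delta,\qquad\Lip(v)\le C/\delta .
\end{equation}

\emph{Step 1: a mean value inequality.} Let $w=\pm\mu u-v$, so that $w\le0$ outside $\Omega$. For nonnegative $\phi\in\cH(\Omega)$, we obtain from \eqref{eq}, \eqref{lip} and \eqref{lipv} that
$$
\cE^\delta(w,\phi)+\mu\int w\phi\,dx=\mu\int_\Omega(\pm g\pm\kk_\delta*u-v)\,\phi\,dx-\cE^\delta(v,\phi)\le C\mu\int\phi\,dx ,
$$
because $|\kk_\delta*u|\le v$ and $\mu\ge2$. Lemma~\ref{comp} yields
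\begin{equation}\label{mean}
2t\,|u|\le v+C\qquad\text{a.e.\ in }\R^N .
\end{equation}

\emph{Step 2: boundary decay.} Fix $x_0\in\partial\Omega$, with exterior ball $B_R(x_0+R\nu)$, $|\nu|=1$. For $\sigma\ge0$, let $m(\sigma)\le1$ be the essential supremum of $|u|$ on $B_{e^{-\sigma}}(x_0)$. The function $m$ is monotone, hence continuous outside a countable set. Therefore $|u(x_0+z)|\le m(\log\frac1{|z|})$ for a.e.\ $z\in B_1$.

If $\theta\in S^{N-1}$ and $x_0+r\theta\in\Omega$, then $\theta\cdot\nu\le\frac r{2R}$. These directions form a set of measure at most $\frac12|S^{N-1}|(1+Cr)=(1+Cr)/c_N$. In polar coordinates, it follows that
$$
v(x_0)\le\int_\delta^1m\bigl(\log\tfrac1r\bigr)\,(1+Cr)\,\frac{dr}r\le C+\int_0^tm(\sigma)\,d\sigma .
$$
By \eqref{lipv}, $v\le v(x_0)+C$ on $B_\delta(x_0)$. So \eqref{mean} gives
$$
2t\,m(t)\le\Phi(t):=C+\int_0^tm(\sigma)\,d\sigma\qquad\text{for all }t\ge1 .
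$$
Thus $2t\,\Phi'\le\Phi$ a.e., which means that $t^{-1/2}\Phi(t)$ is nonincreasing on $[1,\infty)$. Consequently $m(t)\le\frac12\Phi(1)\,t^{-1/2}$. This bound is uniform in $x_0$, so
\begin{equation}\label{decay}
|u|\le Ct^{-1/2}\qquad\text{a.e.\ in }\{x:\dist(x,\partial\Omega)<e^{-t}\}.
\end{equation}

\emph{Step 3: continuity.} Let $|h|<\delta$, $w=\pm\bigl(u(\cdot+h)-u\bigr)$ and $U=\Omega\cap(\Omega-h)$. If $x\notin U$, then either both $x$ and $x+h$ lie outside $\Omega$, or the segment joining them meets $\partial\Omega$. Hence $w\le Ct^{-1/2}$ a.e.\ outside $U$, by \eqref{decay}. For nonnegative $\phi\in\cH(U)$, we test \eqref{eq} with $\phi(\cdot-h)$ and with $\phi$, and subtract. By \eqref{lipv} and the bound on $g$,
$$
\cE^\delta(w,\phi)+\mu\int w\phi\,dx\le C\int\phi\,dx\le\mu\,Ct^{-1/2}\int\phi\,dx .
$$
Lemma~\ref{comp} gives $w\le Ct^{-1/2}$ a.e.\ in $\R^N$. Letting $\delta$ decrease to $|h|$, we conclude that
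$$
\|u(\cdot+h)-u\|_\infty\le C\Bigl(\log\frac1{|h|}\Bigr)^{-1/2}\qquad\text{for }0<|h|<\frac1e .
$$
The mollifications of $u$ therefore converge uniformly to a representative with the stated modulus of continuity. It vanishes outside $\overline\Omega$, and by \eqref{decay} also on $\partial\Omega$.
\end{proof}

\end{document}
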